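\documentclass[12pt]{scrartcl}

\setkomafont{disposition}{\bfseries}
\setkomafont{title}{}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{TerrainProblem}{Terrain Patrolling Problem}
\newtheorem*{TwoSpeedProblem}{Two-Speed Patrolling Problem}
\newtheorem*{PeriodicSat}{Periodic 3-SAT}
\newtheorem*{cyclic}{Cyclic strategy}

\newcommand{\Rset}{\mathbb R}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\classNP}{\mathsf{NP}}
\newcommand{\classPSPACE}{\mathsf{PSPACE}}
\newcommand{\TSP}{\mathit{TSP}}

\begin{document}

\title{Simple strategies are optimal for patrolling with agents of equal speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A team of $k$ mobile agents is to keep visiting a set of sites
in a metric space,
so that the longest wait of any site is as short as possible.
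The natural simple strategy splits the sites into groups
and spaces some of the agents evenly along a shortest tour of each group.
When the agents have different speeds,
strategies of this kind are known to be suboptimal
even on an interval or a circle.
For agents of equal speed,
Afshani et al.\ showed in 2022
that the simple strategy is within a factor $2 (1 - 1 / k)$ of the optimum
for $k \geq 2$,
and conjectured that it is always optimal.

We prove this conjecture.
The proof uses a stable matching
to cut one piece out of the trajectory of each agent
so that the pieces close up into tours.
It works also for infinite sets of sites and for terrains with one-way roads.
It follows that the problem for finitely many sites is in $\classNP$,
that its Euclidean version is decidable
and has a polynomial-time approximation scheme for each fixed $k$,
and that a Chinese postman tour is an optimal way
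for any number of agents to patrol all points of a graph.
We also show that equal speeds are essential:
for any two fixed rational speeds, however close,
patrolling the vertices of an unweighted graph is $\classPSPACE$-complete.
\end{abstract}

\section{Introduction}
\label{section: introduction}

A team of agents \emph{patrols} a set of places
if none of these places ever has to wait long for its next visit.
A patrolling schedule runs forever and can be very irregular.
The strategies that first come to mind, on the other hand, are simple:
the agents divide the work, or they follow one another around a loop.
A basic question of the subject is whether anything is lost
by using only such strategies.
We answer it, on every terrain, for agents of one speed,
and show that the answer changes completely
as soon as there are two speeds.

\subsection{Patrolling with one speed}
\label{subsection: one speed introduction}

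The following problem includes the patrolling of a fence~\cite{CGKK11, KS20}
as well as that of the vertices of a graph~\cite{Che04, PFB12, Afs22}.

\begin{TerrainProblem}
The input consists of a metric space $X$ (the \emph{terrain}),
a set $P \subseteq X$ of \emph{sites},
the maximum speeds $v _1$, \ldots, $v _k > 0$ of $k$ agents,
and the \emph{idle time} $T > 0$.
Can the agents move in $X$ so that
every site receives a visit in every time interval $[t, t + T)$?
\end{TerrainProblem}

Czyzowicz et al.~\cite{CGKK11} proposed
the partition-based strategy for an interval
and the runners strategy for a one-way circle.
For agents with different speeds, neither is optimal.
The first counterexample for the interval
is due to Kawamura and Kobayashi~\cite{KK15}.
Kawamura and Soejima~\cite{KS20} asked
how large the ratio between optimal schedules and simple strategies can be,
and obtained the lower bounds $4 / 3$ for the interval and $21 / 20$ for the circle.
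Haeupler et al.~\cite{HKMPP19} then showed that
the supremum is $2$ for the interval and infinite for the circle.

All these constructions exploit differences in speed.
Suppose instead that all agents have speed $1$,
but that the terrain is arbitrary.
The two simple strategies then have a common generalization:

\begin{cyclic}
Choose closed curves $C _1$, \ldots, $C _r$ that together contain all sites
(a curve may be a single point),
and positive integers $k _1$, \ldots, $k _r$ with sum $k$.
Let $k _j$ agents run around $C _j$ at speed $1$,
evenly spaced and in the same direction.
\end{cyclic}

This achieves idle time $T$
if each $C _j$ has length at most $k _j T$.
For finitely many sites in a graph or a Euclidean space,
we may take the curves to be
shortest traveling salesman tours of the parts of a partition of $P$.

Afshani, de Berg, Buchin, Gao, L\"offler, Nayyeri, Raichel, Sarkar, Wang
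and Yang~\cite{Afs22} proved that, for finitely many sites and $k \geq 2$,
the best cyclic strategy has
at most $2 (1 - 1 / k)$ times the optimal idle time.
They conjectured that it is in fact optimal.
Their bound confirms this for $k = 2$,
and to our knowledge it has not been improved for any $k \geq 3$
(see the recent account in~\cite{Wang26}).
We prove the conjecture in a stronger form:

\begin{theorem}
\label{theorem: cyclic}
Let $P$ be any set of sites in any terrain.
If $k$ agents with maximum speed~$1$ can patrol $P$ with idle time $T$,
then they can do so by a cyclic strategy.
This conclusion holds even if we only assume that they can move,
during a time span of length $(k + 2) T$,
so that every site is visited in every closed subinterval of length $T$.
\end{theorem}

The theorem remains true in graphs where some edges are one-way.
We prove it in Section~\ref{section: one speed},
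where we also derive its consequences.
In particular, the Euclidean problem is decidable,
which answers another question in~\cite{Afs22},
and the algorithm given there is an approximation scheme for the true optimum.

\subsection{Patrolling with two speeds}
\label{subsection: two speeds introduction}

If the maximum speeds lie between $1$ and $v$,
Theorem~\ref{theorem: cyclic} shows that
a cyclic strategy loses a factor of at most $v$:
raise all speeds to $v$, apply the theorem, and slow everybody down to $1$.
One may hope that for a small number of nearly equal speeds,
some richer family of simple strategies is exactly optimal.
To test this, fix a rational number $v \geq 1$.

\begin{TwoSpeedProblem}
The input consists of a connected graph with edges of length~$1$,
and integers $k _1$, $k _2 \geq 0$ and $T \geq 1$ written in unary.
Can $k _1$ agents with maximum speed $1$
and $k _2$ agents with maximum speed $v$
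patrol the vertices with idle time $T$?
\end{TwoSpeedProblem}

\begin{theorem}
\label{theorem: dichotomy}
The Two-Speed Patrolling Problem is $\classNP$-complete for $v = 1$,
and $\classPSPACE$-complete for every rational $v > 1$.
\end{theorem}

Hence, unless $\classNP = \classPSPACE$,
no family of strategies that have short descriptions
and can be evaluated in polynomial time
is always optimal for two speeds.
The proof is in Section~\ref{section: complexity}.
It uses specially constructed graphs,
and does not settle the complexity of patrolling an interval or a circle.

\subsection{Related work}

The comparison between touring and partitioning
goes back to Chevaleyre~\cite{Che04},
who showed that a shortest tour is optimal for a single agent.
For any number of identical agents,
optimal strategies were known on special terrains.
These include intervals and circles~\cite{CGKK11},
curves on which only some segments need visits~\cite{Col13},
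and trees~\cite{PFB12, CKKT17}.

The idea of keeping one time interval for each agent
and reassembling the resulting pieces is due to Afshani et al.~\cite{Afs22}.
They obtain the intervals by shrinking a common window of length $T$.
We let the intervals lie anywhere in a much longer window,
and choose all of their endpoints at once
by the theorem of Gale and Shapley~\cite{GS62}.
Stable matchings have been used before
to join initial and final segments of paths,
in proofs of Pym's linkage theorem~\cite{Pym69, Fle03, DT06}.
There, stability makes the new paths disjoint;
here, it makes them cover the sites.

If each site has its own deadline,
patrolling is $\classPSPACE$-complete already for one agent.
This was shown by Ho and Ouaknine~\cite{HO15} for general travel times,
and recently by Fotakis et al.~\cite{Fot26} for pinwheel scheduling.
Both reductions start from Orlin's periodic satisfiability problem~\cite{Orl81}.
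So does ours, and like~\cite{Fot26}
it stores two assignments that are rewritten in turn.
In Theorem~\ref{theorem: dichotomy}, however,
all sites have the same deadline,
and the hardness has to come from the speeds.

\section{Patrolling with one speed}
\label{section: one speed}

Let $d$ be the metric of the terrain $X$.
A \emph{schedule} consists of functions
$a _1$, \ldots, $a _k \colon \Rset \to X$ with
$d (a _i (t), a _i (t')) \leq v _i \lvert t - t' \rvert$
for all $t$ and $t'$.
Agent $i$ \emph{visits} $x$ at time $t$ if $a _i (t) = x$.
A graph is regarded as a terrain by viewing its edges as line segments.
A finite metric space is regarded, as in~\cite{Afs22}, as a complete graph.
Some authors let time start at $0$;
by the second part of Theorem~\ref{theorem: cyclic},
this makes no difference.

Here is the plan, for $T = 1$.
We keep the movement of agent $i$ only during an interval $[s _i, e _i]$.
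Suppose that the point where piece $i$ ends
is the point where piece $j$ starts,
and that $e _i \leq s _j + 1$.
If all ends can be paired with starts in this way,
the pieces form closed curves,
and a curve made of $m$ pieces has length at most $m$.
A site can be lost only if it has two consecutive visits,
the first before the piece of its visitor starts
and the second after the piece of its visitor ends.
But these two visits offer another way to pair a start with an end,
one that would make the start earlier and the end later.
This is precisely a blocking pair in the sense of stable matching.

We set up the matching problem in Section~\ref{subsection: links},
prove Theorem~\ref{theorem: cyclic} in Section~\ref{subsection: splicing},
and apply it in Section~\ref{subsection: consequences}.

\subsection{Stable matchings of links}
\label{subsection: links}

A \emph{link} is a quadruple $(j, s; i, e)$,
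where $i$, $j \in \{1, \ldots, k\}$ (possibly equal)
and $s$, $e \in \Rset$.
It stands for the proposal that
piece $j$ start at time $s$,
that piece $i$ end at time $e$,
and that piece $j$ follow piece $i$.
We call $j$ its \emph{starting agent} and $i$ its \emph{ending agent}.

A set $M$ of links is a \emph{matching} if
no two of them have the same starting agent
and no two have the same ending agent.
For each link $(j, s; i, e) \in M$ we then put $s _j = s$ and $e _i = e$.
The values not defined in this way are set to
$s _j = + \infty$ and $e _i = - \infty$.
A link $(j, s; i, e)$ \emph{blocks} $M$ if
\begin{equation*}
  s < s _j \qquad \text{and} \qquad e > e _i.
\end{equation*}
The next lemma is the Gale--Shapley theorem~\cite{GS62}.
We include the usual proof, since we allow ties and parallel links.

\begin{lemma}
\label{lemma: stable}
Every finite set $\mathcal L$ of links contains a matching
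that is blocked by no link of $\mathcal L$.
\end{lemma}

\begin{proof}
Begin with $M = \emptyset$.
As long as some $j$ with $s _j = + \infty$
is the starting agent of a link not yet tried,
try such a link $(j, s; i, e)$ with the least $s$.
If $e > e _i$, add it to $M$,
and remove the previous link with ending agent $i$, if any.
Otherwise, leave $M$ unchanged.
No link is tried twice, so this process stops.

Consider the final $M$ and any $(j, s; i, e) \in \mathcal L$.
If this link was tried, then $e _i \geq e$,
because $e _i$ never decreases.
If it was not, then $j$ is the starting agent of a link in $M$,
and $s _j \leq s$ by the order in which links are tried.
\end{proof}

\subsection{Splicing a schedule into closed curves}
\label{subsection: splicing}

The following lemma is the main step.
It does not mention speeds.

\begin{lemma}
\label{lemma: splicing}
Let $X$ be a metric space, let $P \subseteq X$,
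and let $a _1$, \ldots, $a _k \colon [-1, k + 1] \to X$ be continuous.
Suppose that for each $t \in [-1, k]$,
every point of $P$ is visited during $[t, t + 1]$.
Then there are a permutation $\pi$ of $\{1, \ldots, k\}$
and times $-1 \leq s _i \leq e _i \leq k + 1$ such that
\begin{enumerate}
\item
$a _i (e _i) = a _{\pi (i)} (s _{\pi (i)})$ and
$e _i \leq s _{\pi (i)} + 1$ for each $i$;
\item
$P \subseteq a _1 ([s _1, e _1]) \cup \dots \cup a _k ([s _k, e _k])$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first assume that $P$ is finite.

\emph{The links.}
For each $x \in P$ we select times $t _0 < t _1 < \dots < t _r$
at which $x$ is visited, such that
\begin{align}
\label{equation: selected}
  t _0 & \leq 0 < t _1, &
  t _{r - 1} & < k \leq t _r, &
  t _{h + 1} & \leq t _h + 1 \quad (0 \leq h < r).
\end{align}
To do so, let $V$ be the set of times at which $x$ is visited.
It is closed.
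Let $t _0$ be the largest element of $V \cap [-1, 0]$.
As long as $t _h < k$,
let $t _{h + 1}$ be the largest element of $V \cap [t _h, t _h + 1]$.
We have $t _{h + 1} > t _h$,
for otherwise the closed set $V$ would miss
$[t _h + \varepsilon, t _h + 1 + \varepsilon]$
for all small $\varepsilon > 0$.
By maximality, $t _1 > 0$ and $t _{h + 2} > t _h + 1$.
Thus the selection stops, and \eqref{equation: selected} holds.

Choose an agent $i _h$ that visits $x$ at time $t _h$.
The \emph{site links} of $x$ are
\begin{equation*}
  (i _h, t _h; \, i _{h + 1}, t _{h + 1}), \qquad 0 \leq h < r.
\end{equation*}
Having done this for all sites,
take a finite set $\Theta \subseteq [0, k]$ that contains $0$, $k$,
and a number strictly between any two distinct selected times in $[0, k]$
(whether they were selected for the same site or not).
The \emph{rest links} are
\begin{equation*}
  (i, \theta; \, i, \theta), \qquad 1 \leq i \leq k, \quad \theta \in \Theta.
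\end{equation*}
Every link $(j, s; i, e)$ of either kind satisfies
\begin{align}
\label{equation: link}
  a _i (e) & = a _j (s), &
  e & \leq s + 1, &
  -1 \leq s & \leq k, &
  0 \leq e & \leq k + 1.
\end{align}
Apply Lemma~\ref{lemma: stable} to the set of all site links and rest links.
Let $M$ be the resulting matching, with values $s _i$ and $e _i$.

\emph{If $s _i$ and $e _i$ are both finite, then $s _i \leq e _i$.}
If one of the two values comes from a rest link,
then the other comes from the same link, and they are equal.
Otherwise both are selected times.
If we had $e _i < s _i$,
then $0 \leq e _i < s _i \leq k$ by \eqref{equation: link},
so there would be $\theta \in \Theta$ with $e _i < \theta < s _i$.
The link $(i, \theta; i, \theta)$ would block $M$.

\emph{All values are finite.}
Form a directed graph on the agents,
with an arc $i \to j$ for each $(j, s; i, e) \in M$.
All in-degrees and out-degrees are at most $1$,
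so the graph is a disjoint union of cycles and paths.
Suppose that one component is a path $j _1 \to \dots \to j _m$,
where $1 \leq m \leq k$.
Then $s _{j _1} = + \infty$ and $e _{j _m} = - \infty$.
Since the rest links $(j _1, k; j _1, k)$ and $(j _m, 0; j _m, 0)$
do not block $M$, we have
\begin{equation*}
  e _{j _1} \geq k \qquad \text{and} \qquad s _{j _m} \leq 0.
\end{equation*}
In particular, $m \geq 2$.
Each arc of the path gives $s _{j _{h + 1}} \geq e _{j _h} - 1$
by \eqref{equation: link},
and each inner vertex gives $e _{j _h} \geq s _{j _h}$
by the previous paragraph.
Hence $s _{j _m} \geq k - (m - 1) \geq 1$, a contradiction.

The arcs therefore form a permutation $\pi$,
and the first claim of the lemma follows from \eqref{equation: link}.
We also have $s _i \leq k$ and $e _i \geq 0$ for all $i$.

\emph{No site is lost.}
Suppose that $x \in P$ belongs to none of the sets $a _i ([s _i, e _i])$.
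Then each selected visit $(i _h, t _h)$ to $x$ is either
\emph{early}, meaning $t _h < s _{i _h}$, or
\emph{late}, meaning $t _h > e _{i _h}$.
The first visit is early, because $t _0 \leq 0 \leq e _{i _0}$.
The last is late, because $t _r \geq k \geq s _{i _r}$.
So some early visit is immediately followed by a late one.
The site link formed by these two visits blocks $M$, a contradiction.
This proves the lemma for finite $P$.

Now let $P$ be infinite.
It lies in the compact set $\bigcup _i a _i ([0, 1])$,
so it has a countable dense subset $\{x _1, x _2, \ldots\}$.
For each $n$, apply the finite case to $\{x _1, \ldots, x _n\}$.
Along a suitable subsequence,
the permutation is constant and all $2 k$ times converge.
Let $s _i$ and $e _i$ be the limits.
They satisfy the first claim by continuity.
Fix $h$.
For each $n \geq h$, the $n$th solution keeps a visit to $x _h$.
Along a further subsequence,
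these visits are made by one agent $i$ and their times converge,
so $x _h \in a _i ([s _i, e _i])$.
Thus the compact set $\bigcup _i a _i ([s _i, e _i])$
contains every $x _h$, and hence all of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: cyclic}]
After scaling and shifting,
$T = 1$ and the time span is $[-1, k + 1]$.
Apply Lemma~\ref{lemma: splicing},
and consider a cycle $I$ of the permutation $\pi$.
The restrictions of $a _i$ to $[s _i, e _i]$, for $i \in I$,
taken in the order $i$, $\pi (i)$, $\pi ^2 (i)$, \ldots,
form a closed curve.
Its length is at most
\begin{equation*}
  \sum _{i \in I} (e _i - s _i)
 =
  \sum _{i \in I} (e _i - s _{\pi (i)})
 \leq
  \lvert I \rvert.
\end{equation*}
So $\lvert I \rvert$ evenly spaced agents patrol this curve with idle time $1$.
The curves obtained from all cycles of $\pi$
contain $P$ and use $k$ agents in total.
\end{proof}

The curves consist of pieces of the given trajectories,
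each followed in its original direction.
They therefore respect one-way edges,
and the theorem holds for asymmetric travel times as well.

The time span in Theorem~\ref{theorem: cyclic} has to grow linearly with $k$.
Let $X = P = [0, L]$ with $k / 2 < L \leq k - 1$,
and let $a _i (t)$ be the point of $[0, L]$ nearest to $t + L - i + 1$.
Each point $x$ is visited at the times
$x - L$, $x - L + 1$, \ldots, $x - L + k - 1$,
and thus in every closed subinterval of $[0, k - L]$ of length $1$.
This span can be arbitrarily close to $k / 2$.
Yet no cyclic strategy achieves idle time $1$,
since closed curves covering $[0, L]$ have total length at least $2 L > k$.

\subsection{Finding optimal schedules}
\label{subsection: consequences}

Throughout this subsection, all agents have maximum speed $1$.
When the sites form a connected set,
$k$ agents are exactly $k$ times as good as one:

\begin{theorem}
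\label{theorem: connected}
A nonempty connected set $P$ can be patrolled by $k$ agents with idle time~$T$
if and only if it is contained in a closed curve of length at most $k T$.
In particular, the least idle time
for patrolling all points of a finite connected undirected graph
is $\Lambda / k$, where $\Lambda$ is
the length of a shortest closed walk using every edge.
\end{theorem}

\begin{proof}
A closed curve of length at most $k T$ clearly suffices.
Conversely, Theorem~\ref{theorem: cyclic} gives finitely many closed curves
of total length at most $k T$ that contain $P$.
Discard those that miss $P$.
The remaining curves are closed sets and $P$ is connected,
so they cannot be split into two nonempty families with disjoint unions.
We can thus join them one by one, at common points, into a single closed curve.

For the second statement, we may assume that the graph has no loops.
A closed curve through all points of the graph consists of
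complete crossings of edges
and of excursions that return to the vertex they left.
If an edge is never crossed,
the excursions into it have total length at least twice its length.
Delete all excursions, and insert a round trip along each uncrossed edge.
This gives a closed walk that uses every edge and is no longer than the curve.
\end{proof}

Such a shortest walk, called a Chinese postman tour,
can be found in polynomial time~\cite{EJ73},
and so can an optimal strategy for any $k$.

We turn to finite sets of sites.
Write $\TSP (Q)$ for the length of a shortest closed tour through $Q$.
By Theorem~\ref{theorem: cyclic},
the least number of agents that achieve idle time $T$ is
\begin{equation}
\label{equation: formula}
  \min _{\mathcal Q} \sum _{Q \in \mathcal Q}
  \max \biggl\{ 1, \biggl\lceil \frac{\TSP (Q)}{T} \biggr\rceil \biggr\},
\end{equation}
where $\mathcal Q$ ranges over the partitions of $P$.

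\begin{theorem}
\label{theorem: algorithms}
Consider patrolling $n$ sites by $k$ agents.
\begin{enumerate}
\item
If the distances and $T$ are rational,
deciding whether idle time $T$ is achievable is $\classNP$-complete,
and can be done in time $3 ^n$ times a polynomial in the input size.
\item
For rational points in a Euclidean space and rational $T$,
the same question is decidable.
\item
For fixed $k$ and $\varepsilon > 0$,
one can find in polynomial time a schedule whose idle time is at most
$1 + \varepsilon$ times the optimum in a Euclidean space of fixed dimension,
and at most $3 / 2 + \varepsilon$ times the optimum in a finite metric space.
\end{enumerate}
\end{theorem}

\begin{proof}
A partition of the sites, with a tour for each part, is a certificate.
For $k = 1$ and $T = n \geq 3$,
the vertices of a graph with unit edges can be patrolled
if and only if the graph is Hamiltonian,
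so the problem is $\classNP$-hard.
The standard dynamic program computes all values $\TSP (Q)$
in time $2 ^n$ times a polynomial.
A second dynamic program, over the $3 ^n$ pairs $Q \subseteq Q' \subseteq P$,
evaluates \eqref{equation: formula}.

In the Euclidean case, evaluating \eqref{equation: formula} takes
finitely many comparisons of real algebraic numbers.

Afshani et al.~\cite{Afs22} showed that, for fixed $k$ and $\varepsilon$,
a polynomial-time $\gamma$-approximation for the traveling salesman problem
yields a polynomial-time $(1 + \varepsilon) \gamma$-approximation
for the best cyclic strategy.
By Theorem~\ref{theorem: cyclic}, this strategy is an optimal schedule.
It remains to use the algorithms of
Arora~\cite{Aro98} and Christofides~\cite{Chr76}.
\end{proof}

The ratios obtained in~\cite{Afs22} for the two settings in the last item were
$2 - 2 / k + \varepsilon$ and $3 - 3 / k$.

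\section{Complexity of patrolling with two speeds}
\label{section: complexity}

The case $v = 1$ of Theorem~\ref{theorem: dichotomy}
was shown in the proof of Theorem~\ref{theorem: algorithms}.
In this section we fix $v = p / q$, with integers $p > q \geq 1$,
and call an agent \emph{slow} or \emph{fast}
according as its maximum speed is $1$ or $v$.
In Section~\ref{subsection: tight},
we show that the problem is in $\classPSPACE$,
and that schedules are rigid when the agents have no speed to spare.
In Section~\ref{subsection: reduction},
we use this rigidity to prove hardness.

\subsection{Tight schedules}
\label{subsection: tight}

A schedule is \emph{plain} if each agent is at all times
either waiting at a vertex
or crossing an edge from end to end at its maximum speed.

\begin{lemma}
\label{lemma: periodic}
The Two-Speed Patrolling Problem is in $\classPSPACE$.
Each yes-instance has a periodic plain schedule.
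\end{lemma}

\begin{proof}
In this proof, measure time in \emph{ticks} of length $1 / p$.
Crossing an edge takes $p$ ticks for a slow agent
and $q$ ticks for a fast one.
Given a patrolling schedule,
round the time of each visit to a vertex down to a whole tick.
Two times that differ by at least an integer $m$
still differ by at least $m$ after rounding.
Each agent can therefore make all its rounded visits
by following shortest paths at maximum speed and waiting in between.
Each vertex is now visited at one of any $p T$ consecutive ticks,
so the idle time is still $T$.

The state of such a schedule at a tick consists of
the position and direction of each agent
and, for each vertex, the number of ticks since its last visit,
which is less than $p T$.
A state has polynomial size,
and the legal transitions can be recognized in polynomial time.
An infinite sequence of legal transitions exists
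if and only if there is a cycle of them,
and a cycle gives a periodic plain schedule.
We can guess a cycle step by step in polynomial space,
and Savitch's theorem removes the nondeterminism.
\end{proof}

An instance is \emph{tight} if $T > 2$
and the graph has exactly $T (k _1 + v k _2)$ vertices.

\begin{lemma}
\label{lemma: tight}
Every periodic plain patrolling schedule for a tight instance
has the following properties.
\begin{enumerate}
\item
Each vertex $x$ has a \emph{phase} $\varphi (x) \in \Rset / T \Zset$
such that $x$ is visited exactly at the times
congruent to $\varphi (x)$ modulo $T$, each time by a single agent.
\item
No agent waits, and no agent leaves a vertex by the edge on which it arrived.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the period, and put $S = k _1 + v k _2$.
Let $m _x$ be the number of arrivals at $x$ per period,
and $W _x$ the time spent waiting at $x$ per period, summed over the agents.
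Each maximal time interval in which $x$ is unoccupied
has length at most $T$ and ends with an arrival.
Hence
\begin{equation}
\label{equation: vertex}
  \Pi \leq T m _x + W _x.
\end{equation}
Let $W = \sum _x W _x$.
The number $\sum _x m _x$ is the total distance traveled per period.
It is at most $S \Pi - W$, since all maximum speeds are at least $1$.
Summing \eqref{equation: vertex} over the $T S$ vertices gives
\begin{equation*}
  T S \Pi \leq T (S \Pi - W) + W.
\end{equation*}
Thus $W = 0$, and \eqref{equation: vertex} is an equality for every $x$.
The $m _x$ gaps between consecutive arrivals at $x$
are each at most $T$ and add up to $T m _x$,
so all of them equal $T$.
This proves the first property.
An agent that turned back would revisit a vertex after time at most $2 < T$,
which is now impossible.
\end{proof}

\subsection{A graph simulating a periodic formula}
\label{subsection: reduction}

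The following problem is $\classPSPACE$-complete~\cite{Orl81}
(see \cite[Section~2]{Fot26} for this formulation).

\begin{PeriodicSat}
The input is a CNF formula $F (x _1, \ldots, x _N, y _1, \ldots, y _N)$
in which each clause has three literals on three different variables.
Is there a sequence $(Z _t) _{t \in \Zset}$ in $\{0, 1\} ^N$
such that $F (Z _t, Z _{t + 1})$ holds for all $t$?
\end{PeriodicSat}

Together with Lemma~\ref{lemma: periodic},
the next lemma completes the proof of Theorem~\ref{theorem: dichotomy}.

\begin{lemma}
\label{lemma: reduction}
Periodic 3-SAT reduces in polynomial time
to the Two-Speed Patrolling Problem.
\end{lemma}

\begin{proof}
We may assume that $F$ contains the clauses $x _1 \lor x _h \lor y _h$
for $h = 2$, \ldots, $N$,
by adding a fresh pair of variables and numbering it $1$.
This only serves to make our graph connected.
We also write each clause three times.
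Let $K$ be the resulting number of clauses, and put
\begin{align*}
  n & = 2 N, & T & = 2 K + 5.
\end{align*}
Note that $T$ is odd.

\emph{The rings.}
A \emph{ring} consists of two vertices $u$ and $w$, the edge $u w$,
and two internally disjoint paths from $w$ to $u$ with $T - 1$ edges each.
We call these paths \emph{rail $0$} and \emph{rail $1$}.
Each vertex of a ring has a \emph{position} in $\Zset / T \Zset$,
which increases by $1$ from $u$ to $w$
and at each step along either rail from $w$ to $u$.
At each of the $T - 2$ positions other than those of $u$ and $w$,
the ring has a \emph{pair} of vertices, one on each rail.

Take $n$ disjoint rings $A _1$, \ldots, $A _N$, $B _1$, \ldots, $B _N$.
The vertices $u$ and $w$ have positions $0$ and $1$ in each $A _h$,
and positions $K + 2$ and $K + 3$ in each $B _h$.
We intend one slow agent to go around each ring,
storing one bit per lap by its choice of rail.
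Count its position in $\Zset$ instead of $\Zset / T \Zset$,
and call this the \emph{unrolled position}.
The choices of all slow agents then correspond to a sequence $(Z _t)$ as follows:
\begin{itemize}
\item
the $h$th bit of $Z _{2 r}$ is the rail used in $A _h$
at the unrolled positions from $r T + 2$ to $r T + T - 1$;
\item
the $h$th bit of $Z _{2 r + 1}$ is the rail used in $B _h$
at the unrolled positions from $r T + K + 4$ to $(r + 1) T + K + 1$.
\end{itemize}

For $g = 1$, \ldots, $K$, the $g$th clause has two \emph{tests}.
The first is at position $1 + g$,
and reads $x _h$ from $B _h$ and $y _h$ from $A _h$.
The second is at position $K + 3 + g$,
and reads $x _h$ from $A _h$ and $y _h$ from $B _h$.
At the unrolled positions $r T + 1 + g$ and $r T + K + 3 + g$,
they thus evaluate the clause on
$(Z _{2 r - 1}, Z _{2 r})$ and on $(Z _{2 r}, Z _{2 r + 1})$, respectively.
A test involves three pairs, at its position in three different rings.
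In each of these pairs,
we call the vertex on the rail that makes the literal false the \emph{witness}.
The slow agent leaves the witness free exactly when the literal is true.

\emph{The corridors.}
To attach a \emph{corridor} to a set $Y$ of vertices
means to add a new path with $n p T - 1$ vertices
and to join both of its ends to every vertex of $Y$.
For each test, we attach one corridor, its \emph{guard}, to the three witnesses,
and two more corridors to the set of all six vertices of its pairs.
To each pair that is not involved in a test, we attach one corridor.
This completes the graph.

There are as many corridors as pairs, namely $n (T - 2)$.
We take $k _1 = n$ slow agents and $n q$ fast agents per corridor,
so that $k _2 = n (T - 2) \cdot n q$.
The number of vertices is
\begin{equation*}
  n (2 T - 2) + n (T - 2) (n p T - 1)
 =
  n T + n (T - 2) \cdot n p T
 =
  T (k _1 + v k _2).
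\end{equation*}
So the instance is tight, and it has polynomial size.

\emph{From a sequence to a schedule.}
Suppose that $F (Z _t, Z _{t + 1})$ holds for all $t$.
Put one slow agent in each ring,
at unrolled position $t$ at each integer time $t$,
and let it choose the rails according to $(Z _t)$.
Consider a corridor attached to a set $Y$ at position $\ell$.
Together with any one vertex of $Y$, it forms a cycle of length $n p T$,
which takes a fast agent time $n q T$.
Let $n q$ fast agents go around, one after another at time intervals $T$,
passing through $Y$ at the times in $\ell + T \Zset$.
Each time, we are free to choose the vertex of $Y$ that is used.

If $Y$ is a pair outside the tests,
choose the vertex that the slow agent leaves free.
In a test, the slow agents leave three vertices free,
and one of them is a witness because the clause is true.
Give this witness to the guard,
and the other two free vertices to the other two corridors.
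Every vertex of the graph is then visited with period $T$.

\emph{From a schedule to a sequence.}
Suppose that the graph can be patrolled.
Take a periodic plain schedule,
so that Lemma~\ref{lemma: tight} applies.

Consider a corridor, and let $z$ and $z'$ be its first two vertices.
Its inner vertices have degree $2$ and agents do not turn back.
So every visit to $z'$ is part of a passage through the whole corridor.
Such a passage shows that $\varphi (z') - \varphi (z)$ is
$\pm 1$ if the agent is slow and $\pm 1 / v$ if it is fast,
where the sign gives the direction.
These four numbers are distinct modulo $T$
(this is where we need $v \neq 1$).
Hence all passages have the same speed and direction.
They occur with period $T$,
and thus account for all visits to the vertices of the corridor.
The slow agents together make only $n T$ visits per time $T$,
while the corridor needs $n p T - 1 > n T$.
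So only fast agents ever visit a corridor.

Each slow agent therefore stays in one ring.
A ring has only $2 T - 2$ vertices,
so it cannot receive the $2 T$ visits per time $T$ of two slow agents.
Thus each ring has exactly one slow agent.
This agent never takes two rails in succession,
because it would return to a vertex after time $2 T - 2$,
which is not a multiple of $T$.
It therefore alternates between the edge $u w$ and a rail.
This means that for each slow agent $i$ there are
$\sigma _i \in \{1, -1\}$ and $c _i \in [0, T)$ such that
its position is $\sigma _i t + c _i$ modulo $T$
at each time $t$ at which it visits a vertex.
Define its unrolled position to be $\sigma _i t + c _i$,
and read off a sequence $(Z _t)$ as above.

We must show that $(Z _t)$ satisfies $F$,
although the slow agents need not agree in direction or timing.
Fix a clause, and fix one of the two kinds of tests.
The three copies of the clause give three tests of this kind.
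They are at different positions, but they read the same bits
from the same three slow agents.
So it suffices to find one of them, at a position $\ell$,
that evaluates to true at all unrolled positions $\ell + r T$.

Slow agent $i$ passes position $\ell$ at the times
congruent to $\sigma _i (\ell - c _i)$ modulo $T$.
Say that $i$ and $j$ are \emph{simultaneous} at $\ell$
if these times are the same for both.
If $\sigma _i \neq \sigma _j$,
this means $2 \ell \equiv c _i + c _j \pmod T$,
which holds for at most one position because $T$ is odd.
Among three agents, at most two pairs have opposite directions.
We can thus choose one of the three tests, at a position $\ell$,
where no such pair is simultaneous.
Then any two of the three agents that are simultaneous at $\ell$
have the same $\sigma _i$, and hence also the same $c _i$.

If some witness of this test is never visited by the slow agent of its ring,
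its literal is always true and we are done.
Otherwise, the witness in the ring of agent $i$
has phase $\sigma _i (\ell - c _i)$, for each of the three agents $i$.
Each passage through the guard is followed by a step to a witness.
So there is $\psi$ such that
at every time in $\psi + T \Zset$, a fast agent visits one of the witnesses.
Let $I$ be the set of those of the three agents whose witness has phase $\psi$.
This set is nonempty, and its members are simultaneous at $\ell$,
so they share the same values $\sigma$ and $c$.
For each $r \in \Zset$,
they are all at unrolled position $\ell + r T$
at the time $\sigma (\ell + r T - c)$, which lies in $\psi + T \Zset$.
At this time, a fast agent visits the witness of some $i \in I$.
By Lemma~\ref{lemma: tight}, agent $i$ is not at that vertex,
so its literal is true.
Hence $F (Z _t, Z _{t + 1})$ holds for all $t$.
\end{proof}

\end{document}
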